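\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}

\newtheorem{dfn}{Definition}[subsection]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}

\newcommand\T{\widehat{T}}
\newcommand\Q{\mathbb{Q}}
\newcommand\tD{\widetilde{D}}

\begin{document}
\title{A short proof of the formula for\\ the logarithms of Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kawazumi and Kuno showed that a symplectic expansion turns the Dehn twist
along a simple closed curve into the exponential of a derivation built
from the squared logarithm of the curve. We give an elementary proof.
The logarithm of the twist is written down on generators, and is then
identified by evaluating one function at the boundary loop in two ways:
as a product of commutators, and as the exponential of the symplectic
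form. The computation rests on the Leibniz rule and the cyclic invariance
of a trace. It needs no intersection operation on loops and no
homological algebra.
\end{abstract}

\section{Introduction}
We work on a compact connected oriented surface $\Sigma$ of genus
$g\ge 1$ whose boundary is a circle. Its mapping class group
$\mathcal{M}_{g,1}$ is generated by Dehn twists and acts on the free group
$\pi=\pi_1(\Sigma,*)$, where $*\in\partial\Sigma$. On
$H=H_1(\Sigma;\Q)$, the right handed twist $t_C$ along a simple closed
curve $C$ is the transvection $X\mapsto X-(X\cdot[C])[C]$. Kawazumi and
Kuno \cite{KK} found the formula which plays this role for the whole
completed group ring of $\pi$. It is expressed through the Magnus
expansions of Kawazumi \cite{Ka}, specifically the symplectic ones
introduced by Massuyeau \cite{Mas}.

The proofs known to us all have two steps. First, the logarithm of $t_C$
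is expressed by an operation $\sigma$, defined by intersecting free loops
with based loops. Second, $\sigma$ is computed in terms of tensors.
The first step extends to all oriented surfaces \cite{KK2,MT}, and the
difficulty lies in the second. In \cite{KK} it is carried out by means of
twisted homology, cap products, and a Poincar\'e duality for pairs of
complete Hopf algebras. Massuyeau and Turaev found a shorter route. They
derive $\sigma$ from the homotopy intersection form, which is a
non-degenerate Fox pairing, and use the boundary loop to determine the
tensorial form of that pairing \cite[Theorem 10.4]{MT}. Versions in terms
of double brackets and moment maps are due to Naef \cite{Na} and
Alekseev, Kawazumi, Kuno and Naef \cite[\S5.1]{AKKN}. A survey of the
Dehn twist formula can be found in \cite{KMT}.

The proof given here does without $\sigma$, and so needs neither its
construction nor its tensorial description.

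\subsection{Statement of the main result}
Put $\T_p=\prod_{m\ge p}H^{\otimes m}$ and $\T=\T_0$.
A \emph{Magnus expansion} is a group homomorphism
$\theta\colon\pi\to 1+\T_1$ with $\theta(x)\equiv 1+[x]$ modulo $\T_2$.
It assigns to $\varphi\in\mathcal{M}_{g,1}$ the \emph{total Johnson map}
$T^\theta(\varphi)$, the automorphism of $\T$ determined by
$T^\theta(\varphi)\circ\theta=\theta\circ\varphi$.
We write $\zeta\in\pi$ for the boundary loop and
$\omega\in H^{\otimes 2}$ for the symplectic form (see \S2.1).

Let $\nu$ be the rotation $X_1X_2\cdots X_p\mapsto X_2\cdots X_pX_1$.
Let $N\colon\T\to\T$ be $1+\nu+\cdots+\nu^{p-1}$ on $H^{\otimes p}$
for $p\ge1$, and zero on constants. If $\gamma\in\pi$ is freely homotopic
to $C$ with either orientation, set
\[
L^\theta(C)=\tfrac12N\bigl((\log\theta(\gamma))^2\bigr)\in\T_2 .
\]
Tensors in $\T_2$ act as derivations of $\T$: for $X\in H$ and
$u\in\T_1$, the tensor $Xu$ sends $Y\in H$ to $(Y\cdot X)u$.

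\begin{thm}[$=$Theorem \ref{thm:main}]
If a Magnus expansion $\theta$ satisfies $\theta(\zeta)=e^\omega$, then
\[
T^\theta(t_C)=e^{-L^\theta(C)}
\]
for every simple closed curve $C$ on $\Sigma$, separating or not.
\end{thm}

A symplectic expansion is a Magnus expansion which satisfies
$\theta(\zeta)=e^\omega$ and has group-like values, so this contains
\cite[Theorem 1.1.1]{KK}. That the group-like condition can be dropped is
already known: Kuno \cite[\S3.1]{Ku} deduced it from the symplectic case.
In our argument the coproduct never appears.

\subsection{The boundary loop and formal symplectic geometry}
On generators adapted to $C$ there is an obvious derivation $D$ with
$e^D=T^\theta(t_C)$. The problem is to find the tensor $\tD$ which
represents it. Let $E$ be the derivation that multiplies $H^{\otimes p}$
by $p$. We construct an explicit function $F_0\colon1+\T_1\to\T$ with
\begin{equation}
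\label{eq:cup}
F_0(xy)=F_0(x)+F_0(y)+N\bigl(x^{-1}E(x)\,D(y)y^{-1}\bigr).
\end{equation}
Its value at $e^\omega$ is $-E(\tD)$. Its value at the product of
commutators $\theta(\zeta)$ is $E(L^\theta(C))$. These two elements of
$1+\T_1$ are equal and $E$ is injective on $\T_1$, so
$\tD=-L^\theta(C)$.

Several ideas here come from earlier work. The last term of
(\ref{eq:cup}) is a cup product of crossed homomorphisms, and Goldman
\cite{Go1} defined the symplectic form on spaces of surface group
representations by evaluating such products on the fundamental class.
Our computation is a non-commutative counterpart of his theorem
\cite{Go2}, inspired by work of Wolpert, that twist flows are Hamiltonian.
Recovering a Hamiltonian by contraction with the Euler field $E$ is a
standard device of formal symplectic geometry \cite{Kon,Gi}. The
principle that the boundary loop determines the symplectic structure
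underlies \cite{MT,Na}. Finally, the derivations $D$ and their
exponentials appear in \cite[\S\S7.2--7.3]{KK}, where they are obtained
from $L^\theta(C)$ by way of $\sigma$. What we add is the direct passage
from $D$ to $L^\theta(C)$ through the functions of \S3. No theorem of
these papers is used in the proof. We do not reprove the tensorial
descriptions of $\sigma$ and of the Goldman bracket, which the earlier
proofs establish along the way.

\subsection{Organization of the paper}
Section 2 collects standard facts. Section 3 gives a criterion for a
derivation to be of the form $-\frac12N(\ell^2)$, and section 4 checks it
for the two types of curves.

\subsection{Conventions}
\begin{enumerate}
\item Signs are those of \cite{KK}. Paths are composed from left to
right, and $[x,y]$ always means the group commutator $xyx^{-1}y^{-1}$.
\item The product of $\T$ is written by juxtaposition.
\item Endomorphisms and derivations of $\T$ are required to preserve
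every $\T_p$. In particular they are continuous.
\end{enumerate}

\section{Magnus expansions and derivations}

\subsection{The surface and its Dehn twists}
By \emph{symplectic generators} we mean the usual free generators
$\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ of $\pi$ (drawn in
\cite[Figure 2]{KK}), or their images under a mapping class. For any such
system the classes $A_i=[\alpha_i]$, $B_i=[\beta_i]$ form a symplectic
basis of $H$ with $A_i\cdot B_i=1$, and
\[
\zeta=\prod_{i=1}^g[\alpha_i,\beta_i],\qquad
\omega=\sum_{i=1}^g(A_iB_i-B_iA_i).
\]
By the classification of surfaces \cite[\S1.3]{FM}, the generators can be
chosen so that a given simple closed curve $C$ is in one of two standard
positions, where the twist is read off from the picture.
\begin{enumerate}
\item[(N)] $C$ is non-separating, is freely homotopic to
$\gamma=\alpha_1$, crosses $\beta_1$ once and misses the other generators.
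Then $t_C(\beta_1)=\beta_1\gamma$, and the other generators are fixed.
\item[(S)] $C$ cuts off the first $h$ handles, $0\le h\le g$, and is
freely homotopic to $\gamma=\prod_{i\le h}[\alpha_i,\beta_i]$. Then
$t_C(x)=\gamma^{-1}x\gamma$ for $x=\alpha_i,\beta_i$ with $i\le h$, and
the other generators are fixed.
\end{enumerate}
This is all the topology that we need.

\subsection{Magnus expansions}
\begin{lem}
\label{lem:free}
Let $\theta$ be a Magnus expansion and $x_1,\dots,x_{2g}$ free generators
of $\pi$.
\begin{enumerate}
\item[{\rm(1)}] Given $w_1,\dots,w_{2g}\in\T_1$, there is a unique
endomorphism, and also a unique derivation, of $\T$ sending each
$\theta(x_i)-1$ to $w_i$.
\item[{\rm(2)}] If a derivation $D$ is nilpotent on $\T_1/\T_2$, then
$e^D$ converges to an automorphism of $\T$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear with $[x_i]$ in place of $\theta(x_i)-1$. The
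substitution $[x_i]\mapsto\theta(x_i)-1$ induces the identity on each
$\T_p/\T_{p+1}$, so it is an automorphism, and we transport the statement
along it. In (2), the Leibniz rule makes $D$ nilpotent on each
$\T_p/\T_{p+1}=H^{\otimes p}$, hence on each $\T/\T_p$. The exponential of
a nilpotent derivation is an automorphism.
\end{proof}

In particular $T^\theta(\varphi)$ exists and is determined by its values
on the $\theta(x_i)$.

\subsection{The operators $N$ and $E$}
Recall that $E$ is multiplication by $p$ on $H^{\otimes p}$. It is a
derivation, commutes with $N$, and is injective on $\T_1$. Since
$N\nu=N$, the operator $N$ is a trace:
\begin{equation}
\label{eq:trace}
N(uv)=N(vu),\qquad u,v\in\T .
\end{equation}
Hence $L^\theta(C)$ does not change when $\gamma$ is conjugated or
inverted, and is well defined.

Under the identification of \S1.1, a derivation $D$ is represented by the
tensor
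\[
\tD=\sum_{i=1}^g\bigl(B_iD(A_i)-A_iD(B_i)\bigr)\in\T_2 .
\]
Moving the first letter of each term to the end gives
$\nu(\tD)-\tD=D(\omega)$. Since $N$ and $E$ agree on $\nu$-invariant
tensors,
\begin{equation}
\label{eq:NE}
N(\tD)=E(\tD)\qquad\text{whenever } D(\omega)=0 .
\end{equation}

\section{The key formula}
Throughout this section $D$ is an arbitrary derivation of $\T$.

\subsection{The functions $F_v$}
Define a continuous linear map $\phi\colon\T\to\T$ by $\phi(1)=0$ and
\[
\phi(X_1\cdots X_p)=\sum_{j=1}^p(j-1)\,
X_1\cdots X_{j-1}D(X_j)X_{j+1}\cdots X_p,\qquad X_j\in H .
\]
In a product $xy$ of monomials, the position of each letter of $y$ is
shifted by the degree of $x$. Therefore, for all $x,y\in\T$,
\begin{equation}
\label{eq:phi}
\phi(xy)=\phi(x)y+x\phi(y)+E(x)D(y).
\end{equation}

\begin{dfn}
For $v\in\T$ and $x\in1+\T_1$, put
\[
F_v(x)=N\bigl(x^{-1}(\phi(x)-E(x)v)\bigr),\qquad
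G_v=\{y\in1+\T_1\ ;\ D(y)=yv-vy\}.
\]
\end{dfn}

The set $G_v$ is a subgroup of $1+\T_1$, because it is the locus where two
derivations agree.

\begin{lem}
\label{lem:add}
Let $x,y\in1+\T_1$ and $v,w\in\T$. If $D(y)=yw-vy$, then
\[
F_w(xy)=F_v(x)+F_w(y).
\]
In particular, $F_v$ is a homomorphism from $G_v$ to the additive group of
$\T$, and so vanishes on $[G_v,G_v]$.
\end{lem}

\begin{proof}
By (\ref{eq:phi}) and the Leibniz rule for $E$,
\[
\phi(xy)-E(xy)w=\bigl(\phi(x)-E(x)v\bigr)y+x\bigl(\phi(y)-E(y)w\bigr).
\]
Multiply on the left by $y^{-1}x^{-1}$, apply $N$, and use
(\ref{eq:trace}).
\end{proof}

\subsection{Values on exponentials}
\begin{prop}
\label{prop:key}
Let $c\in1+\T_1$ and $\ell=\log c$. If $e^\omega\in G_0$ and
\begin{equation}
\label{eq:key}
F_0(e^\omega)=F_0(c)-F_\ell(c),
\end{equation}
then $\tD=-\frac12N(\ell^2)$.
\end{prop}

\begin{proof}
Let $u\in\T_1$, let $w$ commute with $u$, and let $P\colon\T\to\T$ be a
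continuous linear map such that
$P(u^n)=\sum_{i=0}^{n-1}u^iP(u)u^{n-1-i}$ for all $n\ge0$.
By (\ref{eq:trace}),
\begin{equation}
\label{eq:exp}
N\bigl(e^{-u}P(e^u)w\bigr)
=\sum_{n\ge1}\frac{n}{n!}N\bigl(P(u)u^{n-1}e^{-u}w\bigr)
=N\bigl(P(u)w\bigr).
\end{equation}
We apply this to both sides of (\ref{eq:key}).

Since $D(e^\omega)=0$, we have $D(\omega)=0$. By (\ref{eq:phi}) and
induction on $n$, we may then take $P=\phi$, $u=\omega$, $w=1$. The
definition of $\phi$ gives
$\phi(\omega)=\sum_i(A_iD(B_i)-B_iD(A_i))=-\tD$. With (\ref{eq:NE}) we get
\[
F_0(e^\omega)=N(\phi(\omega))=-N(\tD)=-E(\tD).
\]
Taking instead $P=E$ and $u=w=\ell$, we get
\[
F_0(c)-F_\ell(c)=N\bigl(c^{-1}E(c)\ell\bigr)=N\bigl(E(\ell)\ell\bigr)
=E\bigl(\tfrac12N(\ell^2)\bigr).
\]
The conclusion follows, as $E$ is injective on $\T_1$.
\end{proof}

\section{Proof of the main result}

\subsection{The logarithms of Dehn twists}
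\begin{thm}
\label{thm:main}
If a Magnus expansion $\theta$ satisfies $\theta(\zeta)=e^\omega$, then
for every simple closed curve $C$ on $\Sigma$ the series
$e^{-L^\theta(C)}$ converges and equals $T^\theta(t_C)$.
\end{thm}

Choose the generators and $\gamma$ as in \S2.1, and put
\[
a_i=\theta(\alpha_i),\quad b_i=\theta(\beta_i),\quad
c=\theta(\gamma),\quad \ell=\log c .
\]
Thus $L^\theta(C)=\frac12N(\ell^2)$, and the hypothesis on $\theta$ reads
$e^\omega=\prod_{i=1}^g[a_i,b_i]$. By Proposition \ref{prop:key}, it is
enough to find a derivation $D$ with $e^D=T^\theta(t_C)$ for which
$e^\omega\in G_0$ and (\ref{eq:key}) holds. We use Lemma \ref{lem:free}
to define $D$ and to compare automorphisms on the $a_i$ and $b_i$.

\subsection{Non-separating case}
\begin{proof}[Proof of Theorem \ref{thm:main} in case {\rm(N)}]
Here $c=a_1$; write $b=b_1$. Let $D(b)=b\ell$, and let $D$ kill the other
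generators. On $\T_1/\T_2=H$ it sends $B_1$ to $A_1$ and kills the other
basis vectors, so $e^D$ converges. From $D(c)=0$ we get $D(\ell)=0$, hence
$D^n(b)=b\ell^n$ and $e^D(b)=bc$. Thus $e^D=T^\theta(t_C)$.

Put $c'=bcb^{-1}$. Then $D(c')=b(\ell c-c\ell)b^{-1}=0$. So $c$, $c'$ and
the $a_i,b_i$ with $i\ge2$ all lie in $G_0$. Since
$e^\omega=c\,(c')^{-1}\prod_{i\ge2}[a_i,b_i]$, we have $e^\omega\in G_0$
and, by Lemma \ref{lem:add},
\[
F_0(e^\omega)=F_0(c)-F_0(c').
\]
Now apply Lemma \ref{lem:add} to both sides of $c'b=bc$, using
$D(b)=b\ell$ on the left and $D(c)=0=c\ell-\ell c$ on the right:
\[
F_0(c')+F_\ell(b)=F_\ell(c'b)=F_\ell(bc)=F_\ell(b)+F_\ell(c).
\]
Hence $F_0(c')=F_\ell(c)$, which gives (\ref{eq:key}).
\end{proof}

\subsection{Separating case}
\begin{proof}[Proof of Theorem \ref{thm:main} in case {\rm(S)}]
Here $c=\prod_{i\le h}[a_i,b_i]$. Let $D(x)=x\ell-\ell x$ for $x=a_i,b_i$
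with $i\le h$, and let $D$ kill the other generators. It vanishes on
$\T_1/\T_2$, so $e^D$ converges. By construction $c\in[G_\ell,G_\ell]$.
In particular $D(c)=c\ell-\ell c=0$ and $D(\ell)=0$. Hence
$e^D(x)=e^{-\ell}xe^{\ell}=c^{-1}xc$ for $x=a_i,b_i$ with $i\le h$, and
$e^D=T^\theta(t_C)$.

In $e^\omega=c\prod_{i>h}[a_i,b_i]$ the first factor lies in $G_0$ and the
rest lies in $[G_0,G_0]$. So $e^\omega\in G_0$, and Lemma \ref{lem:add}
gives $F_0(e^\omega)=F_0(c)$. The same lemma gives $F_\ell(c)=0$, because
$c\in[G_\ell,G_\ell]$. Together these are (\ref{eq:key}).
\end{proof}

\end{document}
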